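# Nieto's quintic and quotients of sigma functions

Claude

*Autonomous unpublished manuscript*

*Hulek, Nieto and Sankaran showed that the ten nodes of Nieto's quintic come from product abelian surfaces and that fifteen of its planes come from bielliptic ones. We give a short proof, which rests on one formula for the Kummer map of a bielliptic surface.*

The odd sections of twice a $(1,3)$-polarisation map the Kummer surface of an abelian surface to $\mathbb P^3$. With a level-2 structure, the image determines a point of Nieto's quintic $N$. The main theorem of [HNS] identifies the abelian surfaces over the special loci of $N$. Products form twenty surfaces in moduli, and these are contracted to the ten nodes. Nothing else maps to the S-planes. Bielliptic surfaces form fifteen surfaces in moduli, lying over the fifteen V-planes, and over the D-lines they become squares of elliptic curves. These assertions are 3.2–3.6 and 3.9 in the arXiv version of [HNS]. We prove all of them, in the same order, in Section 3.

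The proof in [HNS] starts from a quartic and recovers the abelian surface. It uses Nikulin's double cover, Nieto's study [Ni] of curves on the quartic, the Torelli theorem, the structure theory of [HW] and Bauer's classification [Ba]. Components are counted by computing stabilisers in the paramodular group, and the D-lines are treated separately by means of the Reye configuration. We know of no other proof of the whole theorem.

Here we start from the abelian surface and need none of these results. The Kummer map of a bielliptic surface is
$$(s,t)\longmapsto\left(1:\sqrt{\frac{\wp(s)-a_1}{\tilde\wp(t)-b_1}}:\sqrt{\frac{\wp(s)-a_2}{\tilde\wp(t)-b_2}}:\sqrt{\frac{\wp(s)-a_3}{\tilde\wp(t)-b_3}}\right),$$
where $\wp$ and $\tilde\wp$ belong to two elliptic curves. Linear elimination gives the quartic. To go back from the quartic to the elliptic curves, one intersects a line with a conic.

When the two curves coincide, this is Humbert's parametrisation of the desmic quartic ([Hum], [J, Chapter II]). Other treatments of that case are in [DK] and [Ma]. With two curves, but products in place of quotients, it is Weber's parametrisation of the tetrahedroid (see [EJ], [Ca]). Our contribution is to take quotients for two different curves and to deduce the theorem, level structures included. The two preliminary results in Section 1 are known from [HW] and [Ba], and we prove them directly.

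2020 Mathematics Subject Classification 14K10; 14J28, 14K25

## 1. Background and notation

We work over $\mathbb C$. The letters $(i,j,k)$ always denote a cyclic permutation of $(1,2,3)$.

Let $G_0\subset \mathrm{PGL}(4)$ consist of the diagonal matrices with entries $\pm1$ and determinant $1$. Together with the coordinate permutations $(0i)(jk)$ it generates $G\cong\mathbb F_2^4$, the projective image of the Heisenberg group. Commutators of lifts define a symplectic form on $G$. Of the 35 planes in $G$, fifteen are isotropic and twenty are not.

To a point $u$ of $\{u_0+\dots+u_5=0\}\subset\mathbb P^5$ one attaches the invariant quartic
$$X_u:\quad -(u_4+u_5)(z_0^4+\dots+z_3^4)+2\sum_i B_i(z_0^2z_i^2+z_j^2z_k^2)+8(u_4-u_5)z_0z_1z_2z_3=0,$$
where $B_i=-u_0-u_i+u_j+u_k$. We use two classical facts of linear algebra (see [BN], [Ek, §2]).

**(H1)** $G$ is its own centraliser. Its normaliser modulo $G$ is $\mathrm{Sp}(4,\mathbb F_2)\cong\mathbb S_6$, which acts on the $X_u$ by permuting $u_0,\dots,u_5$.

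**(H2)** There are exactly ten $G$-invariant quadrics. They are smooth, and their equations transform by distinct characters. Their doubles are the $X_u$ with $u$ a permutation of $(1:1:1:-1:-1:-1)$.

The quintic $N$ is cut out by the fifth elementary symmetric function of $u$, and the ten points in (H2) are its *nodes*. The *S-planes*, *V-planes* and *D-lines* are the $\mathbb S_6$-translates of
$$\{u_0+u_1=u_2+u_3=u_4+u_5=0\},\qquad V=\{u_4=u_5=0\},\qquad\{u_0=u_4=u_5=0\}$$
respectively. For $u$ on the displayed S-plane, the equation of $X_u$ lies in the ideal $(z_0,z_1)^2$, so $X_u$ is singular along a line.

On $V$ we use the coordinates $B_i=-2(u_0+u_i)=2(u_j+u_k)$. There the quartic is
$$X_B:\quad\sum_i B_i(z_0^2z_i^2+z_j^2z_k^2)=0,$$
which is singular at $(1:0:0:0)$. The S-planes meet $V$ in $B_1B_2B_3=0$. The D-lines meet it in $u_0u_1u_2u_3=0$, that is, in the four lines $B_1\pm B_2\pm B_3=0$.

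For general facts about abelian surfaces we refer to [LB] and [Mu]. In particular, effective divisors are nef, an effective divisor of square zero is a sum of translates of one elliptic curve, and a single elliptic curve does not move in a linear system. A symmetric divisor with even multiplicity at every 2-torsion point defines a totally symmetric bundle, that is, the square of a symmetric bundle.

Let $(A,H)$ be $(1,3)$-polarised, so that $H^2=6$. The *degree* of a curve $C\subset A$ is $H\cdot C$. Let $\mathcal L$ be the totally symmetric bundle of class $2H$. Its odd sections form a 4-dimensional space and define a rational map
$$\phi:\tilde X\dashrightarrow\mathbb P^3$$
on the minimal resolution $\tilde X$ of $A/{\pm1}$. We write $X$ for the closure of the image.

Translations by $A[2]$ act on this $\mathbb P^3$ through the Schrödinger representation [BN]. Thus in suitable coordinates, which we call *Heisenberg coordinates*, $A[2]$ acts as $G$. By (H1), a level-2 structure, meaning a symplectic isomorphism $\alpha:A[2]\to G$, is the same as a system of Heisenberg coordinates up to $G$.

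Let $\mathcal A=\mathcal A_{1,3}(2)$ be the moduli space of triples $(A,H,\alpha)$. The map $\psi:\mathcal A\to N$ to be studied is defined as follows: $\psi(A,H,\alpha)=u$ when $X$, counted $\deg\phi$ times, is $X_u$ in these coordinates. It is $\mathbb S_6$-equivariant.

We call $(A,H)$ a *product* if $A=E\times F$ with the product polarisation of degree 1 on $E$ and 3 on $F$. Following [HW], it is *bielliptic* if it is not a product and has an involution other than $\pm1$ preserving $H$.

Given elliptic curves $E,F$ and an isomorphism $\gamma:E[2]\to F[2]$, put
$$A_\gamma=(E\times F)/\operatorname{graph}(\gamma).$$
We regard $E$ and $F$ as curves in $A_\gamma$. Let $H_\gamma$ be the rational class on $A_\gamma$ that pulls back to the product polarisation of degree 2 on $E$ and 6 on $F$.

**Lemma 1.1.** *Let $(A,H)$ be $(1,3)$-polarised.*

*(i) It is a product if and only if it contains an elliptic curve $E$ of degree 1. In that case every irreducible curve other than a translate of $E$ has degree at least 3.*

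*(ii) It is bielliptic if and only if it contains an elliptic curve $E$ of degree 2. For any such $E$ through the origin, $(A,H)=(A_\gamma,H_\gamma)$ for some $\gamma:E[2]\to F[2]$.*

*Proof:* Let $E\subset A$ be an elliptic curve through the origin and $F$ its $H$-orthogonal complement. Let $d,d'$ be their degrees and $n=|E\cap F|$. The sum map $E\times F\to A$ has degree $n$ and pulls $H$ back to a product polarisation, so $dd'=3n$. Its kernel lies in the kernel $E[d]\times F[d']$ of that polarisation, so both $d$ and $d'$ kill $E\cap F$.

Suppose that 2 kills $E\cap F$. If $n=1$, then $\{d,d'\}=\{1,3\}$ and we have a product. Otherwise $d$ and $d'$ are even, which forces $n=4$, $\{d,d'\}=\{2,6\}$ and $E\cap F=E[2]=F[2]$.

The supposition holds if $d\le2$. It also holds for $E=\operatorname{im}(1+\tau)$ and $F=\operatorname{im}(1-\tau)$, where $\tau\ne\pm1$ is an involution preserving $H$. It remains to note that a product has $H=3E+F$, which gives the bound in (i), and that $(1,-1)$ descends to an involution of $(A_\gamma,H_\gamma)$. ∎

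The next statement is a special case of Bauer's theorem [Ba]; see also [Na].

**Proposition 1.2.** *If $(A,H)$ is not a product, then $\phi$ is a birational morphism onto a normal quartic. If it is not bielliptic either, then $\phi$ is an embedding.*

*Proof:* Let $\beta:\tilde A\to A$ be the blow-up of $A[2]$, with exceptional curves $e_x$. Let $\kappa:\tilde A\to\tilde X$ be the quotient map and $\ell_x=\kappa(e_x)$. Then $\phi$ is given by a linear system of class $h$, where $\kappa^*h=2\beta^*H-\sum e_x$. Thus $h^2=4$ and $h\cdot\ell_x=1$.

*There are no base points.* The fixed divisor of the odd sections on $A$ is $A[2]$-invariant. It is therefore $[2]^*C$, of class $4C$, for some effective $C$. Suppose $C\neq0$. The moving part $2H-4C$ has positive degree, so $H\cdot C\le2$, and then $C^2=0$ by the Hodge index theorem. Now $0\le(H-2C)^2=6-4H\cdot C$, so $C$ is an elliptic curve of degree 1, contrary to Lemma 1.1.

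No $\ell_x$ is fixed. Otherwise all odd sections would vanish to order at least 3 at all sixteen points, whereas $16\cdot9>\mathcal L^2=24$. So there are at most $h^2=4$ base points. Every $A[2]$-orbit in $\tilde X$ has at least eight points, so there are none.

Consequently $\phi$ embeds each $\ell_x$ as a line. Since $X$ spans $\mathbb P^3$, the map $\phi$ either has degree 2 onto a quadric or is birational onto a quartic.

The remaining steps use one inequality. Let $R$ be a curve on $\tilde X$ with every $R\cdot\ell_x\in\{0,1\}$, and put $n=\sum R\cdot\ell_x$ and $C=\beta_*\kappa^*R$. From $\kappa^*R=\beta^*C-\sum(R\cdot\ell_x)e_x$ we get
$$C^2=2R^2+n,\qquad H\cdot C=h\cdot R+n/2.$$
So $n$ is even, and the Hodge index theorem gives
$$0\le 6(2R^2+n)\le(h\cdot R+n/2)^2.\tag{1}$$

*The image is a normal quartic.* If $X$ is a quadric, it is smooth by (H2). Choose a ruling that contains $\phi(\ell_x)$ for at least eight $x$, and let $R$ be the pull-back of a general line of that ruling. Then $R^2=0$, $h\cdot R=2$ and $n\le8$. Inequality (1) fails for $n=2,4,6,8$, so $C^2=0$ and $H\cdot C=2$. As $C$ moves in a linear system, it consists of two elliptic curves of degree 1, which is excluded.

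So $X$ is a quartic. A general plane section is the birational image of a smooth curve of genus $1+h^2/2=3$, and is therefore smooth. Hence $X$ is a hypersurface with isolated singularities, and so is normal.

*Contracted curves.* If $\phi$ is not an embedding, then by normality it contracts an irreducible curve $R$. We have $h\cdot R=0$ and, $\tilde X$ being a K3 surface, $R^2=-2$. Also $R\cdot\ell_x\in\{0,1\}$, because $\phi$ embeds $\ell_x$ and maps $R$ to a point. Now (1) reads $0\le24(n-4)\le n^2$, and the only even solution with $n\le16$ is $n=4$. Thus $C^2=0$ and $H\cdot C=2$. By Lemma 1.1, $C$ is a single elliptic curve and $(A,H)$ is bielliptic. ∎

## 2. Moduli of bielliptic surfaces

Let $a=(a_1,a_2,a_3)$ and $b=(b_1,b_2,b_3)$ each consist of three distinct numbers with sum zero. They are the half-period values of the Weierstrass functions $\wp(s)$ and $\tilde\wp(t)$ of curves $E=\mathbb C/\Lambda$ and $F=\mathbb C/\tilde\Lambda$. Matching the $i$th half-periods defines $\gamma:E[2]\to F[2]$, or equivalently an isomorphism $\Lambda/2\Lambda\cong\tilde\Lambda/2\tilde\Lambda$. Every $(E,F,\gamma)$ arises in this way, with any prescribed numbering of $E[2]\setminus\{0\}$.

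The square root
$$f_i(s)=\sqrt{\wp(s)-a_i}=\sigma_i(s)/\sigma(s)$$
is an odd meromorphic function whose only poles are simple poles on $\Lambda$ [WW, Chapter XX]. It satisfies $f_i(s+l)=\chi_i(l)f_i(s)$, where $\chi_i$ is the nontrivial character of $\Lambda/2\Lambda$ that is trivial on twice the $i$th half-period. Define $g_i(t)=\sqrt{\tilde\wp(t)-b_i}$ and $\tilde\chi_i$ in the same way.

Multiplication by 2 on $\mathbb C^2$ identifies $A_\gamma$ with $\mathbb C^2/\Lambda_\gamma$, where $\Lambda_\gamma\subset\Lambda\times\tilde\Lambda$ consists of the pairs that correspond modulo 2. Let
$$p:\mathbb C^2/\Lambda_\gamma\longrightarrow E\times F$$
be the natural projection. Its composite with $E\times F\to A_\gamma$ is multiplication by 2. Its kernel $K=(\Lambda\times\tilde\Lambda)/\Lambda_\gamma$ is a subgroup of order 4 of $A_\gamma[2]$, and $p(A_\gamma[2])=\operatorname{graph}(\gamma)$.

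**Proposition 2.1.** *$(A_\gamma,H_\gamma)$ is a bielliptic $(1,3)$-polarised surface. In suitable coordinates $w$, the group $K$ acts as $G_0$,*
$$\phi(s,t)=\Big(1:\frac{f_1(s)}{g_1(t)}:\frac{f_2(s)}{g_2(t)}:\frac{f_3(s)}{g_3(t)}\Big),$$
*and $X$ has the equation*
$$\sum_i\Big((a_j-a_k)\,w_0^2w_i^2+(b_j-b_k)\,w_j^2w_k^2\Big)=0.\tag{2}$$

*Proof:* The symmetric divisor $\Delta=p^*(\{0\}\times F+3\,E\times\{0\})$ has multiplicity 4 at the points of $K$ and misses the other 2-torsion points. So $\mathcal O(\Delta)$ is totally symmetric, and its odd sections are the odd functions with poles bounded by $\Delta$.

The pull-back of $\Delta$ to $E\times F$ is the product polarisation of degrees 4 and 12, so $\Delta$ has class $2H_\gamma$. Hence $H_\gamma$ is integral, and $H_\gamma^2=24/4=6$. The surface is bielliptic by Lemma 1.1.

The four functions
$$g_1g_2g_3,\qquad f_1g_2g_3,\qquad g_1f_2g_3,\qquad g_1g_2f_3$$
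are odd and have poles bounded by $\Delta$. Translation by $(l,\tilde l)\in\Lambda\times\tilde\Lambda$ multiplies the first by 1 and the others by $\chi_i(l)\tilde\chi_i(\tilde l)$. These multipliers are trivial on $\Lambda_\gamma$ and are the four characters of $K$. So the functions are defined on $A_\gamma$ and are independent, hence a basis of the odd sections. This gives the formula for $\phi$ and the action of $K$.

Squaring the formula gives
$$\tilde\wp(t)\,w_i^2-\wp(s)\,w_0^2=b_iw_i^2-a_iw_0^2 .$$
Multiply by $w_j^2-w_k^2$ and sum over $i$. The left side vanishes, and what remains is (2). By Proposition 1.2 the image is a quartic, so (2) is its equation. ∎

The substitution $w_0=z_0$, $w_i=\lambda_iz_i$, with $\lambda\in(\mathbb C^*)^3$, turns (2) into the equation of $X_B$ exactly when
$$B_i=(a_j-a_k)\lambda_i^2=(b_j-b_k)\lambda_j^2\lambda_k^2\qquad(i=1,2,3).\tag{3}$$
These rescalings account for the level structures.

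**Lemma 2.2.** *Every solution of (3) gives Heisenberg coordinates $z$. The level-2 structures so obtained, allowing all numberings of the half-periods, are exactly those with $\alpha(K)=G_0$.*

*Proof:* The action in the coordinates $w$ is an isomorphism $K\to G_0$, and renumbering produces all six such isomorphisms. In particular $K$ is isotropic, so by Witt's theorem this isomorphism extends to a level-2 structure.

Let $\alpha$ be any extension and $z$ its Heisenberg coordinates. The change from $w$ to $z$ centralises $G_0$. It therefore permutes the four coordinate points and preserves each partition $\{0,i\},\{j,k\}$. So it is diagonal after composing with an element of $G$, say $w_0=z_0$, $w_i=\lambda_iz_i$. Each permutation $(0i)(jk)$ preserves $X$ and fixes the monomial $z_0^2z_i^2$, which occurs in the equation. Hence it fixes the equation, and (3) follows.

Any other solution has the form $(\varepsilon_i\lambda_i)$ with $\varepsilon_i^2=\varepsilon_j^2\varepsilon_k^2$, so the $\varepsilon_i^2$ are signs with product 1. Then $\operatorname{diag}(1,\varepsilon_1,\varepsilon_2,\varepsilon_3)$ lies in the group generated by sign changes, $\operatorname{diag}(1,1,\sqrt{-1},\sqrt{-1})$ and $\operatorname{diag}(1,\sqrt{-1},1,\sqrt{-1})$. All of these normalise $G$, so this solution also gives Heisenberg coordinates. ∎

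Let $\mathcal H\subset\mathcal A$ be the set of triples $(A_\gamma,H_\gamma,\alpha)$ with $\alpha(K)=G_0$. Since $\mathbb S_6$ is transitive on the isotropic planes of $G$, Lemma 1.1 shows that the bielliptic locus is the union of the $\mathbb S_6$-translates of $\mathcal H$.

**Proposition 2.3.** *$\mathcal H$ is an irreducible surface, and $\psi(\mathcal H)=\{B\in V\mid B_1B_2B_3\ne0\}$.*

*Proof:* The differences $a_j-a_k$ determine $a$, and they can be any three nonzero numbers with sum zero. The same holds for $b$. So the solutions $(a,b,\lambda,B)$ of (3) are parametrised by
$$W=\Big\{(B,\lambda)\in(\mathbb C^*)^6\ \Big|\ \sum B_i\lambda_i^{-2}=\sum B_i\lambda_i^2=0\Big\}.$$
By Lemma 2.2, $W$ carries a family of triples whose moduli map has image $\mathcal H$, and $\psi$ sends the triple at $(B,\lambda)$ to $B$.

Every $B\in(\mathbb C^*)^3$ occurs. Put $\mu_i=\lambda_i^2$. The line $\sum B_i\mu_i=0$ meets the conic $\sum B_i\mu_j\mu_k=0$ in $\mathbb P^2$. If one coordinate of a common point vanished, the conic would make a second vanish and the line the third. So a common point gives a point of $W$.

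Every component of $W$ has dimension at least 4. The two equations are linear in $B$, and they are independent unless $\lambda_1^4=\lambda_2^4=\lambda_3^4$. Where they are independent, $W$ is an open subset of a line bundle over an irreducible threefold. The rest of $W$ has dimension at most $1+2=3$. Hence $W$ and $\mathcal H$ are irreducible.

Finally, $\mathcal H$ has dimension 2, because it dominates $V$ and each pair $E,F$ gives only finitely many triples. ∎

On $A_\gamma$ the class $\Theta=H_\gamma-E$ has square 2 and positive degree, so it is a principal polarisation. Its theta divisor is either a smooth curve of genus 2 or two elliptic curves meeting once. The equivalence of (b) and (c) below is well known (see [Ka]).

**Lemma 2.4.** *For $(A_\gamma,H_\gamma,\alpha)$ the following are equivalent:*

*(a) its image under $\psi$ lies on a D-line;*

*(b) $\gamma$ is induced by an isomorphism $E\to F$;*

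*(c) the theta divisor of $\Theta$ is reducible.*

*When they hold, $A_\gamma\cong E\times E$, and $H_\gamma$ is the sum of the two axes and the diagonal.*

*Proof:* The conditions do not depend on $\alpha$, so we may take the triple to come from $(B,\lambda)\in W$. Condition (b) says that $a$ and $b$ are proportional. By (3) this means $\mu_1^2=\mu_2^2=\mu_3^2$, and then $\sum B_i\mu_i=0$ gives (a).

Conversely, suppose $\sum\varepsilon_iB_i=0$ with $\varepsilon_i=\pm1$. Together with the equations of $W$, this says that
$$\sum_i (B_i/\mu_i)\,P(\varepsilon_i\mu_i)=0$$
for every polynomial $P$ of degree at most 2. So none of the three numbers $\varepsilon_i\mu_i$ can differ from both the others. They are therefore equal, and (b) holds.

Assume (b), and identify $F$ with $E$ so that $\gamma$ is the identity. The map $(x,y)\mapsto(x+y,x-y)$ identifies $A_\gamma$ with $E\times E$ and takes $E$ to the diagonal. The sum of the axes pulls back to the product polarisation of degrees 2 and 2, so its class is $\Theta$. This proves (c) and the last assertion.

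Assume (c), and let $E'$ be a component, translated to pass through the origin. The curves $E,F\subset A_\gamma$ are fibres of the two components of $p$, so $\Delta=F+3E$ and $2\Theta=E+F$. Hence $E\cdot E'+F\cdot E'=2$. Neither term is zero, since $E\cdot F=4$. So $p$ maps $E'$ isomorphically onto the graph of an isomorphism $E\to F$. This isomorphism induces $\gamma$, because $p(E'[2])\subset\operatorname{graph}(\gamma)$. ∎

## 3. Nodes, planes and special abelian surfaces

We begin with the nodes.

**Theorem 3.1.** *$\psi(A,H,\alpha)$ is a node if and only if $(A,H)$ is a product. The products form a surface in $\mathcal A$ with twenty irreducible components, and $\psi$ contracts two of them to each of the ten nodes.*

*Proof:* On a product $E\times F$, the odd sections of $\mathcal L=\mathcal O_E(2\cdot0)\boxtimes\mathcal O_F(6\cdot0)$ are spanned by $\tilde\wp'(t)$ times
$$1,\quad\wp(s),\quad\tilde\wp(t),\quad\wp(s)\tilde\wp(t).$$
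So $\phi$ has degree 2 onto the quadric $(E/{\pm1})\times(F/{\pm1})$, and by (H2) we obtain a node. The converse follows from Proposition 1.2.

By Lemma 1.1 the factor $E$ is unique. A product triple therefore determines one of the twenty non-isotropic planes of $G$, namely $\alpha(E[2])$, and $\alpha(F[2])$ is its orthogonal complement. Once this plane is fixed, $\alpha$ amounts to level-2 structures on $E$ and on $F$. So the product locus is the disjoint union of twenty irreducible surfaces, each parametrised by the square of the modular curve $Y(2)$.

The group $E[2]$ acts only on the first factor of the quadric. The six fixed lines of its three involutions thus lie in one ruling, and they determine the quadric. Hence $\psi$ is constant on each of the twenty surfaces. Since $\mathbb S_6$ is transitive on the nodes, each node receives two. ∎

*Remark.* By Proposition 1.2, $\psi$ is a morphism away from the products. It is also continuous at a product with quadric $Q=0$. Indeed, any limit of the nearby invariant quartic forms vanishes on that quadric, so it is $QQ'$ with $Q'$ of the same character as $Q$. By (H2), $Q'$ is proportional to $Q$. As $\mathcal A$ is normal, $\psi$ is a morphism everywhere.

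**Theorem 3.2.** *If $\psi(A,H,\alpha)$ lies on an S-plane, then it is a node and $(A,H)$ is a product.*

*Proof:* The quartic is singular along a line, so it is not normal. Apply Proposition 1.2 and Theorem 3.1. ∎

Next come the V-planes. There is no need to exclude the D-lines.

**Theorem 3.3.** *$\psi(A,H,\alpha)$ lies on a V-plane if and only if $(A,H)$ is bielliptic. In that case $A$ is the quotient of a product of two elliptic curves by $\mathbb Z_2\times\mathbb Z_2$. The points of $N$ obtained in this way are exactly those on a V-plane and on no S-plane. Moreover, $\phi$ fails to be an embedding exactly when $(A,H)$ is a product or bielliptic.*

*Proof:* The bielliptic locus consists of the translates of $\mathcal H$. By Proposition 2.3 its image is the stated set, and each of its members is some $A_\gamma$.

Conversely, suppose $\psi(A,H,\alpha)$ lies on a V-plane. It is not a node, so $(A,H)$ is not a product. The quartic is singular, so $\phi$ is not an embedding, and $(A,H)$ is bielliptic by Proposition 1.2. The last assertion follows from the same proposition, since $\phi$ has singular image for bielliptic surfaces and degree 2 for products. ∎

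**Corollary 3.4.** *The following two loci in $\mathcal A$ are equal, and they are dense in the bielliptic locus:*

*(i) the triples whose image lies on a V-plane but on no S-plane and no D-line;*

*(ii) the triples with $H=E+\Theta$, where $E$ is an elliptic curve, $\Theta$ is a symmetric irreducible curve of genus 2, and $E\cdot\Theta=2$.*

*Proof:* A triple in (i) is some $(A_\gamma,H_\gamma,\alpha)$ by Theorem 3.3. By Lemma 2.4 the theta divisor of $H-E$ is irreducible, and we may take a symmetric translate.

In (ii) we have $H\cdot E=2$, so Lemma 1.1 presents $(A,H)$ as $(A_\gamma,H_\gamma)$ with this $E$. Theorem 3.3 and Lemma 2.4 then give (i).

Density holds because the conditions $B_1\pm B_2\pm B_3\ne0$ define a nonempty open subset of the irreducible variety $W$. ∎

**Theorem 3.5.** *The bielliptic locus in $\mathcal A$ is a surface with fifteen irreducible components, one dominating each V-plane.*

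*Proof:* The translates of $\mathcal H$ are defined by the conditions $\alpha(K)=G'$, with $G'$ an isotropic plane in $G$. So there are at most fifteen of them. By Proposition 2.3, each is an irreducible surface dominating a single V-plane. By symmetry all fifteen V-planes occur. ∎

Finally we read off the elliptic curve attached to a point of a D-line.

**Theorem 3.6.** *Let $u$ lie on a D-line and on no S-plane, and let $v_1,v_2,v_3$ be its nonzero coordinates. Then $\psi^{-1}(u)$ is nonempty. For each of its members, $A\cong E\times E$, the polarisation is the sum of the axes and the diagonal, and*
$$j(E)=2^5\,\frac{(v_1^2+v_2^2+v_3^2)^3}{v_1^2v_2^2v_3^2}.$$
*In particular, for $CD(C-D)\neq0$ the desmic quartic*
$$C(z_0^2-z_3^2)(z_1^2-z_2^2)+D(z_0^2-z_2^2)(z_3^2-z_1^2)=0$$
*is resolved by the Kummer surface of $E\times E$, where*
$$j(E)=2^8\,\frac{(C^2-CD+D^2)^3}{C^2D^2(C-D)^2}.$$

*Proof:* By Theorem 3.3 and Lemma 2.4, only $j(E)$ remains to be computed. The first formula is $\mathbb S_6$-invariant, so we may take the triple to come from $(B,\lambda)\in W$.

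With $a_j-a_k$ in place of $v_i$, that formula is the usual expression for the $j$-invariant. Since $\mu_1^2=\mu_2^2=\mu_3^2$, equation (3) shows that the $(a_j-a_k)^2$ are proportional to the $B_i^2$. One of $u_0,\dots,u_3$ vanishes, and $B_i=-2(u_0+u_i)=2(u_j+u_k)$. So the $B_i^2$ are the numbers $4v_i^2$ in some order, which proves the formula.

The displayed quartic is $X_B$ with $B=(C-D,-C,D)$, and substitution gives the second formula. ∎

*Remark.* In [HNS] the abelian surface of this quartic is defined by the double cover branched over the edges and main diagonals of the cube $(1:\pm1:\pm1:\pm1)$. This agrees with ours. By Proposition 2.1, $\phi(\ell_0)$ is the line $w_1=w_2=w_3$. Here $B_1+B_2+B_3=0$, so $\mu_1=\mu_2=\mu_3$ by the proof of Lemma 2.4, and that line is a main diagonal. Its $G$-orbit consists of the sixteen lines in question.
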